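\documentclass[twocolumn,aps,prb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Poisson level statistics in the many-body localized phase of a chiral multiferroic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many-body localization (MBL) is usually recognized by the Poisson value $2\ln2-1$ of the mean ratio of adjacent level spacings, and its onset by a broadening of the sample-to-sample histogram of this ratio. For spin chains these signatures rest on numerics and heuristics. Here we prove that three localization properties of the eigenstates force Poisson statistics of any number of consecutive spacings, sample by sample and in every symmetry class. We verify these properties in two cases. For the chiral multiferroic chain of $L$ spins with uniform couplings, they hold without further assumptions once the random field exceeds a fixed power of $L$. At fixed strong disorder, they hold for the chain with random bonds, and for a general class of interacting chains, under the limited level attraction assumption used in the existing proofs of MBL. In both cases the histogram collapses onto $2\ln2-1$, whatever the Dzyaloshinskii-Moriya interaction. We also bound its width from below in the crossover region.
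\end{abstract}

\maketitle

\section{Introduction}

A random potential can stop the propagation of a single particle~\cite{Anderson}. In an interacting chain it may prevent thermalization altogether, leading to the MBL phase~\cite{Basko} with its local integrals of motion~\cite{LIOM}. The most widely used test for this phase is spectral~\cite{OH}. From the $N$ levels $E_n$ of one sample and their spacings $\delta_n=E_n-E_{n-1}$ one forms
\begin{equation}
r_n=\frac{\min(\delta_n,\delta_{n-1})}{\max(\delta_n,\delta_{n-1})},\qquad
r=\frac1{N-2}\sum_{n=3}^N r_n .
\label{eq:r}
\end{equation}
Independent levels give $r_{\rm P}=2\ln2-1\approx0.386$. The Gaussian orthogonal and unitary ensembles (GOE and GUE) give about $0.53$ and $0.60$.

Stagraczy\'nski \textit{et al.}~\cite{source} applied this test to a spin-driven multiferroic chain, where the Dzyaloshinskii-Moriya (DM) interaction mixes GOE and GUE symmetry. For $L\le14$ they found that the histogram of $r$ over samples is narrow and close to $r_{\rm P}$ at strong disorder, and broad near the transition. The broadening has since been studied in other chains and described by phenomenological models~\cite{SZ,Krajewski}.

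Rigorous work on MBL has concentrated on eigenstates and dynamics. Following Imbrie~\cite{Imbrie}, De Roeck \textit{et al.}~\cite{DGHP} constructed a quasi-local diagonalizing unitary for chains free of resonances. MBL at fixed disorder has recently been derived from the assumption of limited level attraction (LLA)~\cite{DHH,Borgnia}, and without it for a chain with very weak links~\cite{Borgnia}. Poisson statistics of such chains has remained an expectation~\cite{notes}. It is a theorem for the one-particle Anderson model~\cite{Minami} and for classical spin systems~\cite{REM}. The closest quantum many-body result known to us is that of De Roeck and Hannani~\cite{sun} for the quantum sun model, in which the coupling of the $n$th spin decays exponentially with $n$. The difficulty in a homogeneous chain is that exponentially many levels depend on only polynomially many random numbers, and that rare resonant regions occur all along the chain.

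In this work we prove that localization implies Poisson statistics (Theorem~\ref{thm:main}). We apply this to the Hamiltonian of Ref.~[\onlinecite{source}] at disorder growing as a power of $L$ (Theorem~\ref{thm:uniform}), and to chains with random bonds at fixed disorder under LLA (Theorem~\ref{thm:fixed}). The proof of Theorem~\ref{thm:main} is self-contained. The applications take their locality estimates from Refs.~[\onlinecite{DGHP}] and [\onlinecite{DHH}].

The idea is to find a direction in the space of random fields along which one level moves while its neighbors almost stand still. That level must then be uniformly distributed between them. It is classical that independent motion produces Poisson statistics~\cite{Dobrushin}, and level dynamics has been used heuristically for MBL~\cite{dynamics}. Nearly orthogonal spin configurations are also central in Ref.~[\onlinecite{REM}], and nonparallel level gradients in Ref.~[\onlinecite{Klopp}]. Our task is to control these effects at the scale $2^{-L}$ in an interacting quantum system.

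Section~\ref{s:model} defines the model. Section~\ref{s:integrals} relates its integrals of motion to the motion of the levels. Poisson statistics is derived in Sec.~\ref{s:poisson}, and the histograms are treated in Sec.~\ref{s:hist}. The appendices contain a scaling procedure for pairs of levels and the proofs of the two applications.

\section{Helical spin-1/2 chain with random fields}\label{s:model}

Let $\vec S_i$ be the vector of Pauli matrices at site $i=1,\dots,L$, and write $Z_i=S_i^z$. We consider
\begin{align}
H={}&\sum_i\xi_i\left[J_1\,\vec S_i\cdot\vec S_{i+1}+D\,(\vec S_i\times\vec S_{i+1})_z\right]\nonumber\\
&+J_2\sum_i\xi_i'\,\vec S_i\cdot\vec S_{i+2}+\sum_iB_iZ_i .
\label{eq:H}
\end{align}
The DM coupling $D$ is proportional to the applied electric field~\cite{KNB}. The fields $B_i$ are independent and uniform in $[-h,h]$. Each two-spin term has norm at most $J=3|J_1|+3|J_2|+2|D|$.

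The \emph{uniform chain} has $\xi_i=\xi_i'=1$ and is the model of Ref.~[\onlinecite{source}]. The \emph{random-bond chain} has open ends, and its $\xi_i,\xi_i'$ are independent and uniform in $[0,1]$. Both conserve $\sum_iZ_i$. We work in a largest magnetization sector, which has dimension $N\ge2^L/(L+1)$.

Put $B_i=h(2\theta_i-1)$, divide $H$ by $2h$, and drop the multiple of $\sum_iZ_i$, which is constant in the sector. This leaves all ratios of spacings unchanged and gives a Hamiltonian of the form
\begin{equation}
H(\theta)=H_0+\sum_{j=1}^d\theta_jO_j,\qquad O_j=Z_j\ \ (j\le L).
\label{eq:general}
\end{equation}
A \emph{sample} $\theta$ is drawn uniformly from $[0,1]^d$.

Theorem~\ref{thm:main} concerns any family~(\ref{eq:general}) of Hermitian operators with $\|O_j\|\le1$, $L\le d\le L^p$ and $\|H_0\|\le L^p$, for a fixed $p$. The operators are restricted to a common invariant subspace, spanned by $N\ge2^LL^{-p}$ spin configurations. No locality or antiunitary symmetry is assumed.

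For fixed disorder we use the class of open chains studied in Ref.~[\onlinecite{DHH}],
\begin{equation}
H=\sum_i\theta_iZ_i+\sum_I\gamma^{|I|}\xi_IW_I .
\label{eq:class}
\end{equation}
Here $I$ runs over intervals, and $W_I$ is a deterministic Hermitian operator on $I$ with $\|W_I\|\le1$. All $\theta_i$ and $\xi_I$ are independent and uniform in $[0,1]$. This is a case of Eq.~(\ref{eq:general}) with $H_0=0$. For $J<2h$ the rescaled random-bond chain has this form, with $\gamma^3=J/2h$.

Let $H_I$ be the sum of the terms supported in $I$, and ${\rm gap}(H_I)$ its smallest level spacing. The assumption LLA$(C_0,\nu)$ states that
\begin{equation}
\Prob\left[{\rm gap}(H_I)<\delta\right]\le C_0^{|I|}\delta^\nu
\label{eq:LLA}
\end{equation}
for all intervals $I$ and all $\delta>0$. It only limits extremely small spacings and is compatible with random-matrix statistics.

\section{Integrals of motion and level velocities}\label{s:integrals}

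The spectrum of $H(\theta)$ is almost surely simple. Indeed, its discriminant is a polynomial in $\theta$ that does not vanish for large generic fields. An eigenstate $|a\rangle$ with energy $E_a$ has the velocity $v^a=\nabla_\theta E_a$, with components $v_j^a=\langle a|O_j|a\rangle$. The first $L$ components form its magnetization profile $m^a\in[-1,1]^L$. We write $|\cdot|$ for the Euclidean norm and $\|A\|_2^2=N^{-1}{\rm Tr}\,A^\dagger A$.

The operators $O_j^\infty=\sum_av_j^a|a\rangle\langle a|$ are integrals of motion. They are the long-time limits of
\begin{equation}
\overline{O}_j=\frac1T\int_0^Te^{\ii H\tau}O_je^{-\ii H\tau}d\tau ,
\end{equation}
and we measure the convergence by $w(T)=\max_j\|\overline O_j-O_j^\infty\|_2$.

\begin{definition}
A sequence of measurable sets $\Omega_L$ of samples with simple spectrum is \emph{localized} if there are $q>0$, a sequence $\varepsilon_L\to0$ and a function $\kappa(s)>0$ with the following properties. Each sample in $\Omega_L$ has a set $G$ of at least $(1-\varepsilon_L)N$ eigenstates such that
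\begin{itemize}
\item[(L1)] $|m^a|^2\ge qL$ for $a\in G$;
\item[(L2)] $\max_j|v_j^a-v_j^b|\ge e^{-\varepsilon_LL}$ for distinct $a,b\in G$.
\end{itemize}
In addition,
\begin{itemize}
\item[(L3)] for every $s>0$ and all $L\ge L_0(s)$, $w(e^{sL})\le e^{-\kappa(s)L}$ throughout $\Omega_L$.
\end{itemize}
\end{definition}

Condition (L1) is a nonzero Edwards-Anderson order parameter. Condition (L2) says that the random terms distinguish the eigenstates. Condition (L3) allows relaxation to the infinite-time value to be as slow as an arbitrarily weak power law.

We need two elementary facts. The first is that most profiles are nearly orthogonal.

\begin{lemma}\label{lem:count}
For every eigenstate $a$ and $\eta\ge0$, at most $2^{L+1}e^{-\eta^2L/2}$ eigenstates $b$ satisfy $|m^a\cdot m^b|\ge\eta L$.
\end{lemma}

\begin{proof}
Apply Jensen's inequality in each state $b$, and extend the trace to all spin configurations:
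\begin{equation*}
\sum_be^{\pm\eta\,m^a\cdot m^b}\le\prod_{i=1}^L2\cosh(\eta m_i^a)\le2^Le^{\eta^2L/2}.
\end{equation*}
Each state to be counted contributes at least $e^{\eta^2L}$ to one of the two sums.
\end{proof}

The second fact is that, after relabeling, the levels move along straight lines even across many level crossings. Primes refer to the sample $\theta'$.

\begin{lemma}\label{lem:move}
Let $\theta,\theta'$ both have simple spectrum and $w(T)\le e^{-\kappa L}$. Suppose that $\max_j|\theta_j'-\theta_j|\le t\le e^{-\kappa L}/T$, and put
\begin{equation}
y_a=E_a+(\theta'-\theta)\cdot v^a .
\label{eq:y}
\end{equation}
There is a bijection $a\mapsto a'$ between the eigenstates such that
\begin{equation}
\frac1N\sum_a\left[\frac{(E'_{a'}-y_a)^2}{t^2}+|v'^{a'}-v^a|^2\right]\le25d^4e^{-2\kappa L}.
\label{eq:match}
\end{equation}
\end{lemma}

\begin{proof}
Let $V=H'-H$, so that $\|V\|\le dt$. Define
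\begin{equation*}
A=\int_0^T(1-\tau/T)\,e^{\ii H\tau}Ve^{-\ii H\tau}d\tau .
\end{equation*}
Then $\|A\|\le T\|V\|/2$ and $\ii[H,A]=\overline V-V$. Taylor's formula gives
\begin{equation*}
\|e^{-\ii A}H'e^{\ii A}-H-\overline V\|\le4\|V\|\|A\|\le2Td^2t^2 .
\end{equation*}
Since $\|\overline V-V^\infty\|_2\le dt\,e^{-\kappa L}$, it follows that
\begin{equation}
\|e^{-\ii A}H'e^{\ii A}-(H+V^\infty)\|_2\le3d^2t\,e^{-\kappa L}.
\label{eq:move1}
\end{equation}
The operator $H+V^\infty$ has eigenvectors $|a\rangle$ and eigenvalues $y_a$.

By Duhamel's formula, the averages of $O_j$ over time $T$ under $H$ and under $H'$ differ by at most $T\|V\|$. Conjugation by $e^{\ii A}$ changes $O_j'^\infty$ by at most $T\|V\|$. Hence
\begin{equation}
\|e^{-\ii A}O_j'^\infty e^{\ii A}-O_j^\infty\|_2\le4d\,e^{-\kappa L}.
\label{eq:move2}
\end{equation}
Divide the square of Eq.~(\ref{eq:move1}) by $t^2$ and add the squares of Eq.~(\ref{eq:move2}) for all $j$. The result is Eq.~(\ref{eq:match}) with the bijection replaced by the doubly stochastic weights $|\langle a'|e^{\ii A}|a\rangle|^2$. By Birkhoff's theorem some permutation does at least as well. This last step is the Hoffman-Wielandt argument~\cite{HW}.
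\end{proof}

\section{Poisson statistics with mixed symmetries}\label{s:poisson}

Fix $k\ge2$. A block of $k+1$ consecutive levels has the shape $x_n=(x_n^1,\dots,x_n^{k-1})$, where
\begin{equation}
x_n^j=\frac{E_{n+j}-E_n}{E_{n+k}-E_n}.
\label{eq:shape}
\end{equation}
It lies in the simplex $0=x^0\le x^1\le\dots\le x^k=1$ and requires no unfolding. For a Poisson process the shape follows the uniform probability measure $\mu_{\rm P}$ on this simplex.

Let $\cN\subset\{1,\dots,N-k\}$ be any deterministic set containing at least a fixed fraction of the indices, for example the whole spectrum or its middle third. For one sample put $\mu_L(f)=|\cN|^{-1}\sum_{n\in\cN}f(x_n)$.

\begin{theorem}\label{thm:main}
Let $\Omega_L$ be localized. For every $k\ge2$, every continuous $f$ and every $\varepsilon>0$,
\begin{equation}
\lim_{L\to\infty}\Prob\left[\theta\in\Omega_L,\ |\mu_L(f)-\mu_{\rm P}(f)|>\varepsilon\right]=0 .
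\label{eq:main}
\end{equation}
\end{theorem}

We call the spectrum \emph{Poissonian} if Eq.~(\ref{eq:main}) holds without the restriction to $\Omega_L$. Taking $k=2$ then shows that the $r_n$ of a single typical sample have the limiting density $2/(1+u)^2$ on $0\le u\le1$. In particular $r\to r_{\rm P}$ in probability.

\begin{theorem}\label{thm:uniform}
There is a universal constant $\zeta$ such that the spectrum of the uniform chain, open or periodic, is Poissonian whenever $h\ge JL^\zeta$. The couplings $J_1,J_2,D$ are arbitrary and may depend on $L$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For all $C_0,\nu>0$ there is $\gamma_1>0$ with the following property. If $0<\gamma<\gamma_1$ is fixed and the chain~(\ref{eq:class}) obeys LLA$(C_0,\nu)$ for all $L$, then its spectrum is Poissonian. If $\sum_iZ_i$ commutes with all $W_I$, the same holds in a largest magnetization sector. This includes the random-bond chiral chain at fixed $h>J/(2\gamma_1^3)$.
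\end{theorem}

Theorems~\ref{thm:uniform} and~\ref{thm:fixed} follow from Theorem~\ref{thm:main} once localized sets with $\Prob(\Omega_L)\to1$ are found. This is done in Appendices~\ref{a:uniform} and~\ref{a:fixed}. The symmetry class never enters, so the mixing of GOE and GUE by the DM term leaves no trace in the limit.

Lemma~\ref{lem:count} says nothing about the few levels next to a given one. The following estimate, proved in Appendix~\ref{a:scaling}, supplies that information.

\begin{lemma}\label{lem:pairs}
Let $\Omega_L$ be localized, and fix $\eta\ge0$ and $s,\varepsilon>0$. After a set of probability $o(1)$ is removed from $\Omega_L$, each remaining sample has a set $G'\subset G$ of $(1-o(1))N$ states containing at most
\begin{equation}
N\,2^Le^{-(s+\eta^2/2-\varepsilon)L}
\label{eq:pairs}
\end{equation}
ordered pairs $a\ne b$ with $|E_a-E_b|\le e^{-sL}$ and $|m^a\cdot m^b|\ge\eta L$. The $o(1)$ terms are uniform in the sample.
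\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: test functions.} Call $f$ admissible if $f=\partial\psi/\partial x^j$ for some $1\le j\le k-1$, where $\psi$ is smooth and vanishes on the two faces $x^j=x^{j\pm1}$. Suppose that a probability measure $\mu$ on the closed simplex has $\mu(f)=0$ for all admissible $f$. We claim that $\mu=\mu_{\rm P}$.

Compactly supported $\psi$ show that $\mu$ has constant density in the interior. For the boundary, put $g=x^j-x^{j-1}$ and $g'=x^{j+1}-x^j$, and take $\psi=gg'e^{-ug}$. As $u\to\infty$, $\partial\psi/\partial x^j$ converges boundedly to $g'\mathbf 1_{\{g=0\}}$. Hence $\mu(g=0,\,g'>0)=0$, and likewise with $g$ and $g'$ exchanged. Every boundary point has a zero spacing next to a nonzero one, so the boundary has measure zero. This proves the claim.

The probability measures on the simplex form a weakly compact set. Given a continuous $f$ and $\varepsilon>0$, the bound $|\mu(f)-\mu_{\rm P}(f)|\le\varepsilon$ therefore holds as soon as $\mu$ is small enough on finitely many admissible functions. It suffices to prove Eq.~(\ref{eq:main}) for admissible $f$, for which $\mu_{\rm P}(f)=0$.

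\emph{Step 2: linear levels.} Fix $0<\eta<q$, and put
\begin{equation*}
\kappa=\min\{\kappa(1/4),1/4\},\qquad\beta=\min\{\eta^2,\kappa\}/8 .
\end{equation*}
Apply Lemma~\ref{lem:pairs} twice with $\varepsilon=\beta$: once with this $\eta$ and $s=\ln2-2\beta$, and once with $\eta=0$ and $s=\ln2+2\beta$. Both times Eq.~(\ref{eq:pairs}) is at most $Ne^{-\beta L}$, and we discard the states that occur in the pairs. We obtain $\Omega'\subset\Omega_L$, with $\Prob(\Omega_L\setminus\Omega')\to0$, in which every sample has two properties:
\begin{itemize}
\item[(a)] There is $G'\subset G$ of size $(1-o(1))N$ such that distinct $a,b\in G'$ with $|E_a-E_b|\le2^{-L}e^{2\beta L}$ have $|m^a\cdot m^b|<\eta L$.
\item[(b)] All but $o(N)$ spacings exceed $2^{-L}e^{-2\beta L}$.
\end{itemize}

Divide $[0,1]^d$ into equal cubes of side $t$, where $1\le t\,2^Le^{-\beta L}\le2$. In each cube $Q$ meeting $\Omega'$ choose a reference sample $\theta\in Q\cap\Omega'$. Define $y_a$ for all $\theta'\in Q$ by Eq.~(\ref{eq:y}), and let $y_{(1)}\le\dots\le y_{(N)}$ be the ordered values. They are distinct for almost every $\theta'$.

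For $\theta'\in Q\cap\Omega'$, Lemma~\ref{lem:move} applies with $T=e^{L/4}$. Matching two sequences in increasing order minimizes the sum of squared differences. Thus $|E_n'-y_{(n)}|\le te^{-\kappa L/2}$ for all but $o(N)$ indices. Since $3\beta<\kappa/2$, this error is exponentially smaller than the spacings in (b). Replacing the true levels by the $y_{(n)}$ therefore changes $\mu_L(f)$ by $o(1)$, uniformly on $Q\cap\Omega'$.

From now on $x_n$ denotes the shape formed from the $y_{(n)}$, and $\lambda_n=y_{(n+k)}-y_{(n)}$. The total width $W$ of this spectrum is bounded by a power of $L$. Since $tN\ge e^{\beta L}L^{-p}$,
\begin{equation}
\frac1t\sum_n\lambda_n\le\frac{kW}t=o(N).
\label{eq:width}
\end{equation}

\emph{Step 3: moving one level.} Let $f=\partial\psi/\partial x^j$ be admissible, and define
\begin{equation}
\Psi_{nn'}=\frac{\lambda_n\lambda_{n'}}{\lambda_n+\lambda_{n'}}\,\psi(x_n)f(x_{n'}),
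\end{equation}
with value zero if $\lambda_n\lambda_{n'}=0$. Regard this as a function of the $2k+2$ levels in the two blocks. The prefactor is at most $\min(\lambda_n,\lambda_{n'})$, so the function is Lipschitz with a constant $C$ depending only on $\psi$ and $k$. Also $|\Psi_{nn'}|\le C\lambda_n$. Its derivative with respect to the argument $y_{(n+j)}$ of the first block is
\begin{equation}
\frac{\lambda_{n'}}{\lambda_n+\lambda_{n'}}f(x_n)f(x_{n'}).
\label{eq:deriv}
\end{equation}

For $a\in G'$ set $\Phi_a=N^{-1}\sum_{n'\in\cN}\Psi_{nn'}$ if $y_a=y_{(n+j)}$ with $n\in\cN$, and $\Phi_a=0$ otherwise. The rank of $y_a$ changes only when it meets another level, and there $\Psi_{nn'}=0$. Hence $\Phi_a$ is Lipschitz on $Q$. Introduce the constant vector field
\begin{equation}
\partial_a=\frac1{|m^a|^2}\sum_{i=1}^Lm_i^a\frac{\partial}{\partial\theta_i'} ,
\end{equation}
whose coefficients are at most $1/(qL)$ in modulus by (L1). The average $\langle\cdot\rangle_Q$ of a derivative over the cube reduces to integrals over its faces. Since $\sum_a|\Phi_a|\le CkW$ everywhere in $Q$,
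\begin{equation}
\Big|\Big\langle\sum_{a\in G'}\partial_a\Phi_a\Big\rangle_Q\Big|\le\frac{2CkW}{qt}=o(N).
\label{eq:ibp}
\end{equation}

We now evaluate the left side by the chain rule. We have $\partial_ay_a=1$, while $\partial_ay_b=m^a\cdot m^b/|m^a|^2$ is always at most $1/q$ in modulus.

Call $n$ exceptional if $\lambda_n>t$ or if its block contains a state outside $G'$. By Eq.~(\ref{eq:width}) there are $o(N)$ such indices. For any other $n$, with $a$ the state of rank $n+j$, each further state $b$ of the block obeys
\begin{equation*}
|E_a-E_b|\le(2d+1)t\le2^{-L}e^{2\beta L}.
\end{equation*}
Property (a) then gives $|\partial_ay_b|\le\eta/q$.

Given $a$, call $n'$ exceptional if its block contains a state $b$ with $|m^a\cdot m^b|\ge\eta L$. This includes $b=a$. By Lemma~\ref{lem:count} there are $o(N)$ such indices.

Outside the exceptional cases, $\partial_a\Psi_{nn'}$ equals Eq.~(\ref{eq:deriv}) up to an error $C(2k+1)\eta/q$. In the exceptional cases both expressions are bounded by a constant. Summing Eq.~(\ref{eq:deriv}) over $n,n'\in\cN$ and symmetrizing replaces its prefactor by $1/2$. Equation~(\ref{eq:ibp}) thus yields
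\begin{equation}
\Big\langle\Big[\frac1N\sum_{n\in\cN}f(x_n)\Big]^2\Big\rangle_Q\le\frac{2C(2k+1)\eta}{q}+o(1),
\end{equation}
uniformly in $Q$. Apply Chebyshev's inequality, sum over the cubes, and use Step 2. The upper limit of the probability in Eq.~(\ref{eq:main}) is then at most a constant times $\eta/\varepsilon^2$. The constant does not depend on $\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{Fluctuations and histograms of counts}\label{s:hist}

We return to the histogram of the sample average $r$. Let $\langle r\rangle_h$ be its mean and $\Delta_h$ its standard deviation at disorder $h$. Since $r$ is bounded, Theorems~\ref{thm:uniform} and~\ref{thm:fixed} give
\begin{equation}
\langle r\rangle_h\to r_{\rm P},\qquad\Delta_h\to0
\end{equation}
in their respective regimes. This is the narrow histogram seen on the localized side in Ref.~[\onlinecite{source}]. In the crossover region the width has two lower bounds.

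\begin{proposition}\label{prop:hist}
(i) If $\Omega_L$ is localized and has probability $p_L$, then
\begin{equation}
p_L\,|\langle r\rangle_h-r_{\rm P}|\le\Delta_h\sqrt{p_L(1-p_L)}+o(1).
\label{eq:coex}
\end{equation}
(ii) For the Hamiltonian~(\ref{eq:H}), any $L$ and $0<h_1<h_2$,
\begin{equation}
\sup_{h_1\le h\le h_2}\Delta_h\ge\frac{|\langle r\rangle_{h_1}-\langle r\rangle_{h_2}|}{\sqrt{e-1}\,\lceil L\ln(h_2/h_1)\rceil}.
\label{eq:broad}
\end{equation}
\end{proposition}

\begin{proof}
(i) By Theorem~\ref{thm:main}, the covariance of $r$ with the indicator of $\Omega_L$ is $p_L(r_{\rm P}-\langle r\rangle_h)+o(1)$. Apply the Cauchy-Schwarz inequality.

(ii) For $h'<h$, the law of the fields at $h'$ has a density with respect to the law at $h$. This density is $(h/h')^L$ on the smaller cube and zero elsewhere, so its variance is $(h/h')^L-1$. Its covariance with $r$ is $\langle r\rangle_{h'}-\langle r\rangle_h$. Therefore
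\begin{equation*}
|\langle r\rangle_{h'}-\langle r\rangle_h|\le\Delta_h\sqrt{(h/h')^L-1}.
\end{equation*}
Divide $[h_1,h_2]$ into $\lceil L\ln(h_2/h_1)\rceil$ steps of ratio at most $e^{1/L}$, and add the inequalities.
\end{proof}

Part (i) uses the fact that Theorem~\ref{thm:main} holds sample by sample. Localized samples produce a sharp peak at $r_{\rm P}$. If they form a finite fraction of the ensemble while the mean stays away from $r_{\rm P}$, the histogram remains broad as $L\to\infty$.

Part (ii) applies the Hammersley-Chapman-Robbins inequality~\cite{HCR}, in the spirit of the finite-size scaling bounds of Ref.~[\onlinecite{CCFS}]. Theorem~\ref{thm:uniform} fixes its upper end point $h_2=JL^\zeta$. Suppose that the uniform chain with fixed couplings has $|\langle r\rangle_{h_1}-r_{\rm P}|\ge\delta>0$ at some fixed $h_1$ for all large $L$, as expected in an ergodic phase. Then the width reaches at least a constant times $\delta/(L\ln L)$ at some intermediate disorder. This is exponentially larger than the counting noise of order $N^{-1/2}$ found numerically far from the transition~\cite{Krajewski}. The results are collected in Table~\ref{tab}.

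\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{llll}
Model & Disorder & Assumption & Result\\\hline
Eq.~(\ref{eq:general}) & any & (L1)--(L3) & Poisson\\
uniform chain & $h\ge JL^\zeta$ & none & Poisson\\
Eq.~(\ref{eq:class}) & fixed, strong & LLA & Poisson\\
Eq.~(\ref{eq:H}) & any & none & Eq.~(\ref{eq:broad})
\end{tabular}
\end{ruledtabular}
\caption{Summary of the results. The third row contains the random-bond chiral chain.}
\label{tab}
\end{table}

\section{Conclusions}

We have shown that localized eigenstates force Poisson level statistics in individual samples, independently of the symmetry class. For the chiral multiferroic chain this proves the collapse of the histogram of $r$ onto $2\ln2-1$ at disorder growing as a power of $L$. For chains with random bonds, the assumption that is known to give MBL at fixed disorder also gives Poisson statistics.

Several questions remain open. We do not prove LLA, nor Poisson statistics for the uniform chain at fixed $h$. We give no numerical values for $\zeta$ or $\gamma_1$ and no rate of convergence, so the theorems do not locate the transition. Random-matrix statistics at weak disorder is not established here.

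\appendix

\section{Scaling procedure for pairs of levels}\label{a:scaling}

We prove Lemma~\ref{lem:pairs} by lowering the energy resolution in finitely many steps. Put
\begin{equation*}
s_0=\tfrac12\min\{s,\varepsilon\},\qquad T=e^{s_0L/2},
\end{equation*}
and $\kappa=\min\{\kappa(s_0/2),s_0/2\}$. Choose an integer $M$ with $(s-s_0)/M\le\kappa/4$. For $0\le i\le M$ define
\begin{equation*}
\omega_i=\exp\left\{-\left[s_0+i(s-s_0)/M\right]L\right\}.
\end{equation*}
An \emph{$i$-pair} is an ordered pair $a\ne b$ with
\begin{equation*}
|E_a-E_b|\le\omega_i,\qquad|m^a\cdot m^b|\ge\eta L-(M-i).
\end{equation*}

We construct sets $\Omega^i\subset\Omega_L$ with $\Prob(\Omega_L\setminus\Omega^i)\to0$. Each sample in $\Omega^i$ will have a set $G^i\subset G$ of $(1-o(1))N$ states containing at most
\begin{equation}
K_i=N2^Le^{-\eta^2L/2}\,(\omega_i/\omega_0)\,e^{o(L)}
\label{eq:Ki}
\end{equation}
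$i$-pairs. The case $i=M$ is the lemma. For $i=0$ take $\Omega^0=\Omega_L$ and $G^0=G$, and use Lemma~\ref{lem:count}.

For the induction step, divide $[0,1]^d$ into equal cubes of side $t$, with $\omega_i/8d\le t\le\omega_i/4d$. Then $t\le e^{-\kappa L}/T$. In each cube $Q$ meeting $\Omega^i$ choose $\theta\in Q\cap\Omega^i$. For $\theta'\in Q$, let $K(\theta')$ count the $i$-pairs in $G^i(\theta)$ with $|y_a-y_b|\le3\omega_{i+1}$.

By (L2), $y_a-y_b$ has slope at least $e^{-\varepsilon_LL}$ in some coordinate of $\theta'$. A given pair is therefore counted on at most a fraction $6\omega_{i+1}e^{\varepsilon_LL}/t$ of $Q$. By Markov's inequality,
\begin{equation}
K(\theta')\le K_{i+1}:=48\,dL\,e^{\varepsilon_LL}\,\frac{\omega_{i+1}}{\omega_i}K_i
\label{eq:step}
\end{equation}
outside a fraction $1/L$ of $Q$. This $K_{i+1}$ has the form~(\ref{eq:Ki}). Let $\Omega^{i+1}$ consist of the samples $\theta'\in\Omega^i$ obeying Eq.~(\ref{eq:step}) in their cube.

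For such a sample, Lemma~\ref{lem:move} shows that all but $25d^4e^{-\kappa L}N$ states satisfy
\begin{align*}
|E'_{a'}-y_a|&\le te^{-\kappa L/2}\le\omega_{i+1},\\
|v'^{a'}-v^a|&\le e^{-\kappa L/2}.
\end{align*}
Let $G^{i+1}(\theta')$ be the set of $a'\in G(\theta')$ for which these bounds hold and $a\in G^i(\theta)$. It has $(1-o(1))N$ elements.

If $(a',b')$ is an $(i+1)$-pair in this set, then $|y_a-y_b|\le3\omega_{i+1}$. Hence $|E_a-E_b|\le3\omega_{i+1}+2dt\le\omega_i$ for large $L$. The overlaps of the two pairs differ by at most $2\sqrt L\,e^{-\kappa L/2}\le1$. So $(a,b)$ is an $i$-pair counted by $K(\theta')$, and the induction is complete. \qed

\section{Local transitions}\label{a:local}

In both applications $H$ is a sum of terms on intervals $I$, of norm at most $2\gamma^{|I|-1}$, with $\gamma$ small. A unitary $U$ diagonalizes $H$ in the basis of spin configurations $\sigma$. We write $\psi_\sigma=U|\sigma\rangle$, with energies $E_\sigma$ and expectation values $\langle\cdot\rangle_\sigma$. The full spectrum is almost surely simple, so each $\psi_\sigma$ lies in one sector when the magnetization is conserved. Below, $c\in(0,1]$ is a fixed exponent, and the constants $C$ do not depend on $L$, $\gamma$ or the length $\ell$.

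For a site $x$ and an integer $1\le\ell\le L$, let $I_j=I_j(x,\ell)$ be the set of sites within distance $8j\ell$ of $x$. Put $\Lambda=I_4$, so that $\ell\le|\Lambda|\le65\ell$. We call $(x,\ell)$ \emph{screened} if the following holds with $\chi=C\ell^2\gamma^{2c\ell}$:
\begin{itemize}
\item[(S1)] For $1\le j\le4$ and $O$ supported in $I_j$, both $UOU^\dagger$ and $U^\dagger OU$ are within $\chi\|O\|$ of operators supported in $I_{j+1}$.
\item[(S2)] $U^\dagger HU=\cD_1+\cD_2+\cD_3$ with diagonal terms, where $\cD_1$ is supported in $I_2$, $\cD_2$ is supported outside $I_1$, and $\|\cD_3\|\le\chi$.
\end{itemize}
We take $\gamma$ so small that $\chi\le1/20$ for all $\ell$.

\begin{lemma}\label{lem:local}
Let $(x,\ell)$ be screened. Let $\sigma,\sigma'$ differ somewhere in $I_1$ and agree on $I_2\setminus I_1$. Define
\begin{equation*}
X=U\left(|\sigma'_{I_2}\rangle\langle\sigma_{I_2}|\otimes\mathbf 1\right)U^\dagger
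\end{equation*}
and $\omega=\cD_1(\sigma')-\cD_1(\sigma)$. There is an operator $Y$ supported in $\Lambda$ with
\begin{equation}
\|Y-X\|\le\chi,\qquad\|[H_\Lambda,Y]-\omega Y\|\le C\ell\chi .
\label{eq:Y}
\end{equation}
If $\sigma'=\sigma$ outside $I_1$, then $|E_{\sigma'}-E_\sigma-\omega|\le2\chi$. If $\sigma'=\sigma$ on $I_5\setminus I_1$, then
\begin{equation}
|\langle H_\Lambda\rangle_{\sigma'}-\langle H_\Lambda\rangle_\sigma-\omega|\le C\ell\chi .
\label{eq:localE}
\end{equation}
\end{lemma}

\begin{proof}
Property (S2) gives the statement on $E_{\sigma'}-E_\sigma$ and the bound $\|[H,X]-\omega X\|\le2\chi$. By (S1) we may choose $Y$ supported in $I_3$ with $\|Y-X\|\le\chi$.

Write $H=H_\Lambda+H_\partial+H_{\rm out}$, where $H_\partial$ contains the terms that cross the boundary of $\Lambda$. We have $\|H_\Lambda\|\le C\ell$ and $\|H_\partial\|\le C$. The terms of $H_\partial$ that meet $I_3$ have length above $8\ell$ and total norm at most $C\chi$. Thus $\|[H_\partial,X]\|\le C\chi$.

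Let $\mathcal E$ be the normalized partial trace over the complement of $\Lambda$. It is a contraction, and $\mathcal E[H_{\rm out},X]=0$ by cyclicity. Hence
\begin{equation*}
\|[H_\Lambda,\mathcal EX]-\omega\,\mathcal EX\|\le C\chi .
\end{equation*}
Since $\|\mathcal EX-Y\|\le\chi$ and $\|X\|=1$, this gives first $|\omega|\le C\ell$ and then Eq.~(\ref{eq:Y}). It also gives $\|[H_\Lambda,X]-\omega X\|\le C\ell\chi$.

Let $\sigma''$ equal $\sigma'$ on $I_1$ and $\sigma$ elsewhere. Then $X\psi_\sigma=\psi_{\sigma''}$ and $X^\dagger\psi_{\sigma''}=\psi_\sigma$. Taking the matrix element of the last inequality between these states gives Eq.~(\ref{eq:localE}) with $\sigma''$ in place of $\sigma'$. Finally, $U^\dagger H_\Lambda U$ is within $C\ell\chi$ of an operator on $I_5$, where $\sigma''=\sigma'$.
\end{proof}

\begin{lemma}\label{lem:relax}
Suppose that on $\Omega_L$ all pairs $(x,\ell)$ with $\sqrt L\le\ell\le L$ are screened. Suppose also that for these pairs, with a constant $\Gamma$ independent of $L$,
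\begin{equation}
|E_\sigma-E_{\sigma'}|\ge e^{-\Gamma\ell}
\label{eq:gap}
\end{equation}
whenever $\sigma\ne\sigma'$ differ only in $I_1(x,\ell)$. Then (L3) holds.
\end{lemma}

\begin{proof}
Given $s$, put $T=e^{sL}$ and $\ell=\lfloor L\min\{1/2,s/4\Gamma\}\rfloor$. An operator $O_j$ attached to an interval longer than $\ell$ has norm at most $\gamma^\ell$, which suffices.

Any other $O_j$ is supported in some $I_1(x,\ell)$. By (S1), $O_j=O'+O''$ with $\|O''\|\le\chi$ and $U^\dagger O'U$ supported in $I_2(x,\ell)=I_1(x,2\ell)$. By Eq.~(\ref{eq:gap}), the off-diagonal elements of $O'$ connect levels at least $e^{-sL/2}$ apart. The time average multiplies them by factors of modulus at most $2e^{-sL/2}$. Therefore
\begin{equation*}
\|\overline O_j-O_j^\infty\|_2\le\chi+2(1+\chi)e^{-sL/2},
\end{equation*}
which is exponentially small in $L$.
\end{proof}

\section{The uniform chain}\label{a:uniform}

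We use Theorem 1 of Ref.~[\onlinecite{DGHP}] in the following form. Let $H=\sum_i\theta_iZ_i+\sum_I(\gamma/2)^{|I|}W_I$, with deterministic Hermitian $W_I$ on $I$ and $\|W_I\|\le1$. There are universal $\gamma_0,c,c'>0$ such that for $\gamma<\gamma_0$, with probability at least $e^{-\gamma^{c'}L}$, $H$ has a diagonalizing unitary $U$ with this property. For $O$ supported in an interval $I$, both $UOU^\dagger$ and $U^\dagger OU$ are sums over $n\ge0$ of operators supported within distance $n$ of $I$, with norms at most $\gamma^{cn}\|O\|$. We may assume $c\le1$.

For the ring, order the sites as $1,L,2,L-1,\dots$. Every two-spin term then lies in an interval of at most five sites, so the rescaled Hamiltonian has the above form with $(\gamma/2)^5=L^{-\zeta}/2$. The same holds for the open chain in its natural order. Choose $\zeta$ so large that $L\gamma^{c'}\to0$ and $L^3\gamma^c\to0$. With probability tending to one, $U$ exists and $\min_i\theta_i\ge L^{-2}$.

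\emph{Conditions (L1) and (L2).} The operator $\tau_i=UZ_iU^\dagger$ commutes with $H$ and is within $2\gamma^c$ of an operator $\tau_i^0$ on site $i$. We have $\|H\|\le CL$, and the interaction has norm at most $CL\gamma$. It follows that
\begin{equation*}
\theta_i\|[Z_i,\tau_i^0]\|\le CL\gamma^c .
\end{equation*}
So $\tau_i^0$ is diagonal up to $o(1)$. Since $\tau_i$ is traceless and $\tau_i^2=1$, we get $\tau_i=\pm Z_i+o(1)$, uniformly in $i$. Composing $U$ with single-spin flips makes all signs positive and preserves locality. Thus $\langle Z_i\rangle_\sigma=\sigma_i+o(1)$, and (L1) and (L2) hold for all eigenstates.

\emph{Screening.} Let $\ell\ge\sqrt L$. Property (S1) is immediate. For (S2), write $U^\dagger HU$ as the sum of the diagonal parts of at most $3L$ conjugated terms, and truncate each at distance $2\ell$. The total error is at most $6L\gamma^{2c\ell}\le\chi$. Each truncated term occupies at most $8\ell$ consecutive sites, so it lies in $I_2$ or misses $I_1$.

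\emph{Local gaps.} Here $\|\cdot\|_2$ and the inner product refer to the normalized trace on the full spin space. Call an interval $\Lambda$ \emph{resonant at $i\in\Lambda$} if some operator $Y\ne0$ on $\Lambda$ satisfies
\begin{equation}
\|[H_\Lambda,Y]\|_2\le\rho\|Y\|_2,\qquad\langle Y,[Z_i,Y]\rangle\ge\|Y\|_2^2,
\label{eq:res}
\end{equation}
where $\rho=32^{-|\Lambda|}$. We claim that this has probability at most $8\cdot2^{-|\Lambda|}$.

Fix all fields except $\theta_i$, and let $n=4^{|\Lambda|}$. Suppose that $n+1$ values of $\theta_i$, with mutual distances at least $4n\rho$, are resonant, with normalized operators $Y_u$. The map $[H_\Lambda,\cdot\,]$ is self-adjoint and affine in $\theta_i$. For $u\ne u'$ this gives
\begin{equation*}
|\langle Y_u,[Z_i,Y_{u'}]\rangle|\le\frac{2\rho}{4n\rho}=\frac1{2n}.
\end{equation*}
The matrix $\langle Y_u,[Z_i,Y_{u'}]\rangle$ is then strictly diagonally dominant. So the $n+1$ operators $Y_u$ are linearly independent, which is impossible in dimension $n$. The resonant values are therefore covered by $n$ intervals of length $8n\rho$, proving the claim.

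By a union bound, with probability tending to one no interval of length at least $\sqrt L$ is resonant. Let $\Omega_L$ be the intersection of all the events imposed so far.

Suppose that $\sigma\ne\sigma'$ differ only in $I_1(x,\ell)$, with $\ell\ge\sqrt L$. Exchanging them if necessary, take $i$ with $\sigma_i'=1=-\sigma_i$. The operator $X$ of Lemma~\ref{lem:local} satisfies $[\tau_i,X]=2X$ and $\|X\|_2\ge2^{-|\Lambda|/2}$. Because $\gamma\to0$, the error $\chi$ is smaller than any fixed exponential of $-\ell$. Together with $\tau_i=Z_i+o(1)$, this shows that $Y$ obeys the second inequality in Eq.~(\ref{eq:res}). It must violate the first, and Eq.~(\ref{eq:Y}) gives
\begin{equation*}
|\omega|\ge32^{-|\Lambda|}-C\ell\chi\,2^{|\Lambda|}.
\end{equation*}
Hence $|E_\sigma-E_{\sigma'}|\ge2^{-326\ell}$ for large $L$. Lemma~\ref{lem:relax} gives (L3), and Theorem~\ref{thm:uniform} follows. \qed

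\section{Chains with random bonds}\label{a:fixed}

We use Theorem 1 and Corollaries 1 and 3 of Ref.~[\onlinecite{DHH}]. Given $C_0,\nu$, there are $\gamma_0,C>0$ and $c,\alpha\in(0,1)$ such that LLA$(C_0,\nu)$ and $\gamma<\gamma_0$ imply the following for the chain~(\ref{eq:class}). We take for $c$ the smallest of the exponents in those statements. There are a random set of sites $\cR$ and, almost surely, a diagonalizing unitary $U$ with these properties:
\begin{itemize}
\item[(R1)] $\cR$ is the union of the intervals $I$ for which an event $\mathsf B_I$ occurs. This event depends only on the disorder in $I$. Both $\mathsf B_I$ and the event $|I\cap\cR|\ge|I|/2$ have probability at most $\gamma^{c|I|^\alpha}$.
\item[(R2)] For $O$ supported in an interval $I$, both $UOU^\dagger$ and $U^\dagger OU$ have expansions $\sum_{K\supset I}O_K$ in operators on intervals $K$, with
\begin{equation*}
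\sum_K\gamma^{-c|K\setminus(I\cup\cR)|}\|O_K\|\le C\|O\| .
\end{equation*}
\item[(R3)] $U^\dagger HU$ is a sum of single-site fields, diagonal terms on the connected components of $\cR$, and diagonal terms $\cD_I$ on intervals $I\not\subset\cR$. For every site $x$, the last obey $\sum_{I\ni x}\gamma^{-c|I|}\|\cD_I\|\le C$.
\item[(R4)] $|\langle Z_x\rangle_\sigma-\sigma_x|\le C\gamma^c$ for all $\sigma$ and all $x\notin\cR$.
\end{itemize}
We require $C\gamma^c\le1/2$. All further smallness conditions on $\gamma$ depend only on $C_0$ and $\nu$. By (R1) and (R4), condition (L1) holds for all eigenstates, with $q=1/8$, on an event of probability tending to one. The main work is to distinguish eigenstates that differ only inside $\cR$.

\emph{Bad intervals.} Call $I$ \emph{bad} if at least one of the following occurs:
\begin{itemize}
\item the event $\mathsf B_I$;
\item the intervals $K\subset I$ for which $\mathsf B_K$ occurs cover at least half of $I$;
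\item ${\rm gap}(H_I)<\gamma^{c|I|/100}$.
\end{itemize}
Badness depends only on the disorder in $I$. By (R1) and Eq.~(\ref{eq:LLA}), its probability is at most $\gamma^{c_1|I|^\alpha}$ for small $\gamma$, with $c_1>0$ depending only on $C_0,\nu$.

Call $(x,\ell)$ \emph{regular} if no bad interval of length at least $\ell$ comes within distance $50\ell$ of $x$. In that case consider any interval of $8\ell$ sites in $I_5$. Less than $4\ell$ of its sites are covered by $\mathsf B$-intervals inside it, and less than $2\ell$ by those crossing its ends. So at least $2\ell$ of its sites lie outside $\cR$.

Now (R2) gives (S1). Every component of $\cR$ meeting $I_1$ lies in $I_2$, so (R3) gives (S2). Thus regular pairs are screened.

\emph{Local gaps.} In the setting of Lemma~\ref{lem:local} at a regular pair, we claim that
\begin{equation}
|\omega|\ge2\gamma^{c\ell}.
\label{eq:omega}
\end{equation}
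Let $Y_0$ be the diagonal part of $Y$ in the eigenbasis of $H_\Lambda$. Comparing with the Frobenius norm on $\Lambda$ gives
\begin{equation*}
\|Y-Y_0\|\le2^{|\Lambda|/2}\,\|[H_\Lambda,Y]\|/{\rm gap}(H_\Lambda).
\end{equation*}
Suppose that the right side is at most $1/20$. Then $\|X-Y_0\|\le0.1$. Since $X^2=0$ and $\|X\|=1$, this implies $\|Y_0^2\|\le0.21$. But $Y_0$ is normal, so $\|Y_0^2\|=\|Y_0\|^2\ge0.81$, a contradiction. As $\Lambda$ is not bad, we conclude that
\begin{equation*}
\|[H_\Lambda,Y]\|>2^{-33\ell}\gamma^{0.65c\ell}/20 .
\end{equation*}
With Eq.~(\ref{eq:Y}) and $\chi=C\ell^2\gamma^{2c\ell}$, this proves Eq.~(\ref{eq:omega}) for small $\gamma$, uniformly in $\ell$.

With probability tending to one there is no bad interval of length at least $\sqrt L$. All pairs with $\ell\ge\sqrt L$ are then regular. Equation~(\ref{eq:omega}) and Lemma~\ref{lem:local} give Eq.~(\ref{eq:gap}) with $\Gamma=c\ln(1/\gamma)$, and (L3) follows.

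\emph{Isolated differences.} To prove (L2) we use a recursion of the type familiar from multiscale analysis~\cite{FS}. Put $\ell_k=100^k$. Let $F_k(x)$ be the event that at least one of the following holds:
\begin{itemize}
\item[($\alpha$)] a bad interval with length in $[\ell_k,\ell_{k+1})$ comes within distance $50\ell_k$ of $x$;
\item[($\beta$)] $k\ge1$, and both $F_{k-1}(x)$ and $F_{k-1}(y)$ occur for some $y$ with $8\ell_k<|y-x|\le40\ell_k$.
\end{itemize}
By induction, $F_k(x)$ depends only on the disorder within distance $2\ell_{k+1}$ of $x$. The two events in ($\beta$) are therefore independent. For $P_k=\max_x\Prob[F_k(x)]$, with $P_{-1}=0$, we obtain
\begin{equation}
P_k\le3\ell_{k+1}^2\gamma^{c_1\ell_k^\alpha}+64\,\ell_kP_{k-1}^2 .
\end{equation}
For small $\gamma$ the first term is at most $\frac12 10^{-15}\ell_k^{-3}$ for all $k$. Induction then gives $P_k\le10^{-15}\ell_k^{-3}$.

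Let $k_*$ be the largest $k$ with $\ell_k\le\sqrt L$. Since $LP_{k_*}\to0$, with probability tending to one no $F_{k_*}(x)$ occurs. Let $\Omega_L$ be the intersection of this event with those imposed above.

Take a sample in $\Omega_L$ and $\sigma\ne\sigma'$, and let $S$ be the set of sites where they differ. If $S\not\subset\cR$, then by (R4) the two profiles differ by at least $1$ at some site. Assume therefore that $S\subset\cR$. We claim that there are $x\in S$ and $1\le k\le k_*$ such that $(x,\ell_k)$ is regular and $S$ has no point at distance in $(8\ell_k,40\ell_k]$ from $x$.

Suppose not. We show by induction on $k\le k_*$ that $F_k(x)$ occurs for every $x\in S$ having no bad interval of length at least $\ell_{k+1}$ within distance $50\ell_k$.

If $(x,\ell_k)$ is not regular, then ($\alpha$) holds. This is always the case for $k=0$, because $x\in\cR$. If $(x,\ell_k)$ is regular, our supposition provides $y\in S$ with $8\ell_k<|y-x|\le40\ell_k$. Since $40\ell_k+50\ell_{k-1}\le50\ell_k$, regularity shows that the induction hypothesis applies to both $x$ and $y$. Then ($\beta$) holds.

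At $k=k_*$ the statement applies to every $x\in S$, because $\ell_{k_*+1}>\sqrt L$. This contradicts the definition of $\Omega_L$ and proves the claim.

For the pair $(x,\ell_k)$ just found, $\sigma$ and $\sigma'$ differ in $I_1$ and agree on $I_5\setminus I_1$. Equations~(\ref{eq:localE}) and~(\ref{eq:omega}) give
\begin{equation*}
|\langle H_\Lambda\rangle_{\sigma'}-\langle H_\Lambda\rangle_\sigma|\ge\gamma^{c\ell_k}\ge\gamma^{c\sqrt L}.
\end{equation*}
Because $H_0=0$, the operator $H_\Lambda$ is a sum of at most $d$ terms $\theta_jO_j$ with $\theta_j\in[0,1]$. Some component of the two velocities thus differs by at least $\gamma^{c\sqrt L}/d=e^{-o(L)}$. This is (L2), and Theorem~\ref{thm:fixed} follows. \qed

\end{document}
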